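\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ca}{\mathcal{O}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\pair}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Short proofs of global regularity and convergence for the
Birkhoff-Rott-$\alpha$ approximation of vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Bardos, Linshiz and Titi on the
$\alpha$-regularization of planar vortex sheets. The first states that Euler-$\alpha$
solutions with vortex sheet data of one sign converge, along a subsequence, to a weak
solution of the Euler equations. The second states that the Birkhoff-Rott-$\alpha$
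equation is globally well posed for chord arc curves that are (i) Lipschitz,
(ii) of class $C^{1,\beta}$, $0\le\beta<1$, or (iii) closed and of class
$C^{n,\beta}$, $n\ge1$, $0<\beta<1$. The main observation is that this equation is
given by a $C^\infty$ vector field on the Lipschitz, and on the $C^1$, chord arc
curves. Higher regularity then follows from translation invariance in the parameter,
without singular integrals. The argument also gives the endpoints $\beta=0$ and
$\beta=1$ in (iii).
\end{abstract}

\section{Introduction}

A planar vortex sheet is an ideal incompressible flow whose vorticity $q$ is a
measure carried by a curve. One way to follow its motion is to look for a weak
solution of the Euler equations
\begin{equation}\label{eq:euler}
\partial_tq+v\cdot\nabla q=0,\qquad v=K*q,\qquad K(z)=\frac{z^\perp}{2\pi|z|^2}.
\end{equation}
Delort \cite{D91} constructed global weak solutions for vorticity of one sign; see
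also \cite{M93,S95}. Another way is to follow the curve itself. This leads to the
Birkhoff-Rott equation, which is ill posed. Both approaches are described in
\cite{MB02}.

The Euler-$\alpha$ equations of Holm, Marsden and Ratiu \cite{HMR98} transport $q$ by
the smoother field $u=(1-\alpha^2\Delta)^{-1}v$. Oliver and Shkoller \cite{OS01}
solved them globally for every finite initial measure. The corresponding equation
for the curve is the Birkhoff-Rott-$\alpha$ (BR-$\alpha$) equation. The paper
\cite{BLT10} of Bardos, Linshiz and Titi has two main results on this model:
convergence to a weak solution of \eqref{eq:euler} as $\alpha\to0$
\cite[Theorem 3.1]{BLT10}, and global regularity of chord arc sheets for fixed
$\alpha$ \cite[Theorem 6.1]{BLT10}. (Our references are to the arXiv version.)
We prove both in full.

The only earlier proof of the regularity theorem known to us is the one in
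\cite{BLT10}, announced in \cite{BLT08} and adapted to vortex patches in
\cite{LT09}. As in contour dynamics \cite[Chapter 8]{MB02}, it treats BR-$\alpha$ as
an ordinary differential equation in a Banach space. Local existence is obtained from
H\"older estimates for the vector field and for its linearization, and global existence
from the log-Lipschitz flow of \cite{OS01}. Higher regularity requires a principal
value formula for the derivatives of the velocity, a desingularization of that
formula, and an induction on $n$.

We keep the Banach space point of view, but solve the nonlinear equation only in
$\Lip$ and $C^1$. There the vector field is $C^\infty$, because each differentiation
costs one power of a chord in the kernel and supplies one chord of the perturbation.
A bound for $\nabla u$ that is logarithmic in the chord arc constant makes the flow
global, by the kind of Gr\"onwall argument used for vortex patches in \cite{BC93}.
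The $C^{1,\beta}$ case is then a linear equation. For closed curves the flow commutes
with shifts of the parameter, and its smoothness in the initial curve gives all the
cases $C^{n,\beta}$ at once. Trading smoothness of an equivariant map for spatial
regularity is the ``no loss, no gain'' idea of Ebin and Marsden \cite{EM70}; see
\cite{B16} for a general formulation, \cite{BHM19} for spaces of immersions, and
\cite{A90} for a related device in parabolic problems. Our contribution is to notice
that it applies to BR-$\alpha$ already in $C^1$, where its hypothesis follows from a
pointwise inequality.

The convergence proof in \cite{BLT10} uses energy estimates for mollified data and
the inequality $\|q-(1-\alpha^2\Delta)^{-1}q\|_\M\le C\alpha\|q\|_\M$ of
\cite[Lemma 3.3]{BLT10}. That inequality fails for a singular measure $q\ge0$, for
which the left side equals $2\|q\|_\M$. As noted in \cite{BILN20}, where the
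half-plane is treated, the proof was completed by Gotoda \cite{G18}, for a general
class of filters. Following Majda \cite{M93}, he smooths the data and uses the
pseudo-energy and the second moment of the smooth solutions to estimate the
circulation in small disks. The same two conserved quantities are used for vortex
methods in \cite{LX95,S96}. We use them too, together with the weak formulation of
Delort and Schochet \cite{D91,S95}. What we remove is the smoothing of the data, and
hence the second approximation, as well as the estimate in small disks. The
conservation laws hold directly for measures, and the relevant kernels are monotone
in $\alpha$.

Section~\ref{sec:ea} collects the facts we need about the Euler-$\alpha$ kernel and
about weak solutions. Section~\ref{sec:conv} proves the convergence theorem.
Section~\ref{sec:br} introduces the BR-$\alpha$ equation. Section~\ref{sec:reg}
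proves the regularity theorem; it depends neither on Section~\ref{sec:conv} nor on
\cite{OS01}.

\section{The Euler-$\alpha$ equations}\label{sec:ea}

In terms of the vorticity, the Euler-$\alpha$ equations read
\begin{equation}\label{eq:ea}
\partial_tq+u\cdot\nabla q=0,\qquad u=K^\alpha*q,\qquad q(0)=q^{in},
\end{equation}
where
\begin{equation*}
K^\alpha(z)=\nabla^\perp\Psi^\alpha(|z|)=g\Big(\frac{|z|}{\alpha}\Big)K(z),\qquad
\Psi^\alpha(r)=\frac1{2\pi}\Big[K_0\Big(\frac r\alpha\Big)+\log r\Big],\qquad
g(r)=1+rK_0'(r).
\end{equation*}
The modified Bessel function $K_0$ has the following classical properties
\cite{W44}. It is given by
\begin{equation}\label{eq:heat}
\frac1{2\pi}K_0(|z|)=\int_0^\infty e^{-s}p_s(z)\,ds,\qquad
p_s(z)=\frac{e^{-|z|^2/4s}}{4\pi s},
\end{equation}
so it is positive and decreasing. It satisfies $(rK_0')'=rK_0$, and it decays
exponentially at infinity together with all its derivatives. Finally,
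$K_0(r)=-(1+r^2a(r^2))\log r+b(r^2)$, with $a,b$ entire and $a(0)=1/4$.

It follows that $g$ increases from $g(0)=0$ to $g(\infty)=1$, and that
\begin{equation}\label{eq:expansion}
\Psi^\alpha(|z|)=P(z)\,|z|^2\log|z|+Q(z),\qquad P,Q\in C^\infty(\R^2),\quad P(0)\ne0 .
\end{equation}
Thus $\Psi^\alpha(|\cdot|)$ is $C^1$, and $K^\alpha$ is continuous and odd. Put
\[
\ell(r)=1+\log^+(1/r).
\]
For $z\neq0$, with constants depending on $\alpha$,
\begin{equation}\label{eq:kernel}
|K^\alpha(z)|\le C,\qquad |\nabla K^\alpha(z)|\le C\ell(|z|),\qquad
|D^kK^\alpha(z)|+|D^{k+1}K^\alpha(z)|\le C_k|z|^{-k}\quad(k\ge1).
\end{equation}
For $|z|\le1$ these bounds come from differentiating \eqref{eq:expansion}. For
$|z|\ge1$ they come from $D^kK^\alpha(z)=O(|z|^{-1-k})$.

Let $\M=C_0(\R^2)^*$ be the space of finite Radon measures. For $\mu\in\M$ we write
\[
\pair{f}{\mu}=\iint f(x,y)\,d\mu(x)\,d\mu(y),
\]
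where a function of one real variable is understood to be evaluated at $|x-y|$. For a
test function $\psi$ let
\[
H_\psi(x,y)=\tfrac12K(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big),\qquad
H^\alpha_\psi(x,y)=g\Big(\frac{|x-y|}{\alpha}\Big)H_\psi(x,y),
\]
with the value $0$ on the diagonal. Both are bounded by $C\|D^2\psi\|_\infty$, with $C$
absolute. The second is continuous everywhere, since $g(0)=0$.

As in \cite{S95,BLT10}, a \emph{weak solution of \eqref{eq:euler}} is a
$q\in L^\infty([0,T];\M\cap H^{-1}_{loc})\cap\Lip([0,T];H^{-L}_{loc})$, for some $L>1$,
such that
\begin{equation}\label{eq:weak}
\int_0^T\Big(\int\partial_t\psi\,dq(t)+\pair{H_{\psi(t)}}{q(t)}\Big)dt=0
\qquad\text{for all }\psi\in C_c^\infty(\R^2\times(0,T)).
\end{equation}
A \emph{weak solution of \eqref{eq:ea}} is a weak-$*$ continuous curve in $\M$,
starting at $q^{in}$, that satisfies \eqref{eq:weak} with $H^\alpha$ in place of $H$.
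The following theorem supplies the solutions whose convergence is in question.

\begin{theorem}[Oliver and Shkoller \cite{OS01}]\label{thm:os}
For each $q^{in}\in\M$, problem \eqref{eq:ea} has a unique global weak solution
$q_\alpha$. The measure $q_\alpha(t)$ is the image of $q^{in}$ under a homeomorphism
$\eta_\alpha(\cdot,t)$ of $\R^2$, where $\eta_\alpha$ is $C^1$ in $t$ and
\[
\partial_t\eta_\alpha=u_\alpha(\eta_\alpha,t),\qquad
u_\alpha=K^\alpha*q_\alpha,\qquad \eta_\alpha(\cdot,0)=\mathrm{id}.
\]
\end{theorem}

The chain rule and the oddness of $K^\alpha$ give, for $\varphi\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:ddt}
\frac d{dt}\int\varphi\,dq_\alpha(t)=\int\nabla\varphi\cdot u_\alpha\,dq_\alpha(t)
=\pair{H_\varphi^\alpha}{q_\alpha(t)}.
\end{equation}

\section{Convergence to the Euler equations for vorticity of fixed sign}\label{sec:conv}

\begin{theorem}\label{thm:conv}
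Let $q^{in}\in\M\cap H^{-1}_{loc}(\R^2)$ be nonnegative with compact support, and let
$T>0$. Every sequence $\alpha\to0$ has a subsequence $\alpha_j$ along which
$q_{\alpha_j}$ converges weak-$*$ in $L^\infty([0,T];\M)$, and weak-$*$ in $\M$ at every
$t\in[0,T]$, to a weak solution $q$ of \eqref{eq:euler} with $q(0)=q^{in}$.
\end{theorem}

In this section constants do not depend on $\alpha$. For $0<\alpha\le1$ let
\[
N_\alpha(r)=\Psi^1(r)-\Psi^\alpha(r)=\frac1{2\pi}\Big[K_0(r)-K_0\Big(\frac r\alpha\Big)\Big],
\qquad N_\alpha(0)=\frac1{2\pi}\log\frac1\alpha .
\]
These functions are continuous and nonnegative on $[0,\infty)$. As $\alpha\downarrow0$
they increase to $N_0=K_0/2\pi$, with $N_0(0)=\infty$. For a finite measure $\mu\ge0$
we have $\pair{p_s(x-y)}{\mu}=(2\pi)^{-2}\int e^{-s|\xi|^2}|\hat\mu|^2d\xi$. Hence
\eqref{eq:heat} and Tonelli's theorem give the familiar identity
\begin{equation}\label{eq:H-1}
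\pair{N_0}{\mu}=\frac1{(2\pi)^2}\int\frac{|\hat\mu(\xi)|^2}{1+|\xi|^2}\,d\xi
=\|\mu\|_{H^{-1}}^2\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem:energy}
For $q^{in}$ as in Theorem~\ref{thm:conv} there is $E<\infty$ such that
$\pair{N_\alpha}{q_\alpha(t)}\le E$ for all $t\ge0$ and $0<\alpha\le1$.
\end{lemma}

\begin{proof}
Since $u_\alpha$ is bounded, the support of $q_\alpha$ stays bounded on bounded time
intervals. We may therefore pull integrals back by $\eta_\alpha$ and differentiate
under the integral sign:
\begin{align*}
\frac d{dt}\int|x|^2dq_\alpha&=\pair{(x-y)\cdot K^\alpha(x-y)}{q_\alpha}=0,\\
\frac d{dt}\pair{\Psi^\alpha}{q_\alpha}
&=2\int\big(\nabla\Psi^\alpha(|\cdot|)*q_\alpha\big)\cdot u_\alpha\,dq_\alpha=0.
\end{align*}
In each line the two vectors are orthogonal. The mass is also conserved, and
$|\Psi^1(|x-y|)|\le C(1+|x|^2+|y|^2)$, so $|\pair{\Psi^1}{q_\alpha(t)}|\le C(q^{in})$.
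Consequently
\[
\pair{N_\alpha}{q_\alpha(t)}
=\pair{\Psi^1}{q_\alpha(t)}-\pair{\Psi^1}{q^{in}}+\pair{N_\alpha}{q^{in}}
\le2C(q^{in})+\|q^{in}\|_{H^{-1}}^2 .
\]
The last norm is finite because $q^{in}\in H^{-1}_{loc}$ has compact support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The measures $q_\alpha(t)$ are nonnegative and have the same mass $m$. By
\eqref{eq:ddt}, the function $t\mapsto\int\varphi\,dq_\alpha(t)$ has Lipschitz constant
at most $Cm^2\|D^2\varphi\|_\infty\le C'm^2\|\varphi\|_{H^4}$. Apply the Arzel\`a-Ascoli
theorem to a countable set of test functions that is dense in $C_0(\R^2)$. A diagonal
subsequence $q_j=q_{\alpha_j}$ then converges weak-$*$ at every $t\in[0,T]$ to a measure
$q(t)\ge0$ of mass at most $m$, with $q(0)=q^{in}$ and $q\in\Lip([0,T];H^{-4})$. By
dominated convergence, $q_j\to q$ weak-$*$ in $L^\infty([0,T];\M)$. Sums of products
$\varphi_1(x)\varphi_2(y)$ are dense in $C_0(\R^4)$, so also
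\begin{equation}\label{eq:product}
\pair{f}{q_j(t)}\to\pair{f}{q(t)}\qquad\text{for all }f\in C_0(\R^4).
\end{equation}

Fix $t$ and $0<\varepsilon\le1$. Since $N_\varepsilon$ is continuous and nonnegative,
and $N_\varepsilon\le N_{\alpha_j}$ for large $j$, \eqref{eq:product} and
Lemma~\ref{lem:energy} give
$\pair{N_\varepsilon}{q(t)}\le\liminf_j\pair{N_\varepsilon}{q_j(t)}\le E$. Letting
$\varepsilon\downarrow0$, we obtain by monotone convergence
\[
\|q(t)\|_{H^{-1}}^2=\pair{N_0}{q(t)}\le E .
\]
Thus $q$ lies in the required class. As $N_0(0)=\infty$, the diagonal is a null set for
$q(t)\otimes q(t)$.

Now let $\psi\in C_c^\infty(\R^2\times(0,T))$, and write $H$, $H^\alpha$ for the kernels
associated with $\psi(t)$. We have $|H|\le C/(1+|x-y|)$, and $H$ vanishes unless $x$
or $y$ lies in a fixed ball. So $|H|\le C_\psi/(1+|x|+|y|)$. Since $g$ increases to $1$,
for $\alpha\le\varepsilon$ both $|H^\alpha-H^\varepsilon|$ and $|H-H^\varepsilon|$ are at
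most
\[
R_\varepsilon(x,y)=C_\psi\,\frac{1-g(|x-y|/\varepsilon)}{1+|x|+|y|}.
\]
Both $H^\varepsilon$ and $R_\varepsilon$ belong to $C_0(\R^4)$, so \eqref{eq:product}
yields
\[
\limsup_{j\to\infty}\big|\pair{H^{\alpha_j}}{q_j(t)}-\pair{H}{q(t)}\big|
\le2\pair{R_\varepsilon}{q(t)} .
\]
The right side tends to $0$ with $\varepsilon$, because $R_\varepsilon\to0$ boundedly
off the diagonal. Dominated convergence in $t$ now turns the weak formulation for $q_j$
into \eqref{eq:weak}.
\end{proof}

\section{The Birkhoff-Rott-$\alpha$ equation}\label{sec:br}

Let $J$ be either a compact interval $[\Gamma_0,\Gamma_1]$ or the circle
$S^1=\R/2\pi\mathbb Z$. In both cases $|\Gamma-\Gamma'|$ denotes the distance in $J$. A
sheet parametrized by circulation is a continuous map $x:J\to\R^2$. Its vorticity is the
image of $d\Gamma$ under $x$, and it induces the velocity
\[
u_x(a)=\int_JK^\alpha\big(a-x(\Gamma')\big)\,d\Gamma',\qquad a\in\R^2 .
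\]
The BR-$\alpha$ equation says that the sheet moves with this velocity:
\begin{equation}\label{eq:br}
\partial_tx=F(x),\qquad x(0)=x_0,\qquad
F(x)(\Gamma)=u_x(x(\Gamma))=\int_JK^\alpha\big(x(\Gamma)-x(\Gamma')\big)\,d\Gamma'.
\end{equation}

If $x\in C^1([0,T];C^0(J))$ solves \eqref{eq:br}, its vorticity satisfies
\eqref{eq:ddt} by the chain rule. This vorticity is therefore a weak solution of
\eqref{eq:ea}, and so it is the solution of Theorem~\ref{thm:os}. In particular, the
BR-$\alpha$ and Euler-$\alpha$ descriptions agree for all the sheets constructed below.

\section{Global regularity for the BR-$\alpha$ equation}\label{sec:reg}

For $x:J\to\R^2$ and $\Gamma\ne\Gamma'$ write $\delta x=x(\Gamma)-x(\Gamma')$, and set
\[
|x|_\beta=\sup_{\Gamma\ne\Gamma'}\frac{|\delta x|}{|\Gamma-\Gamma'|^\beta},\qquad
|x|_*=\inf_{\Gamma\ne\Gamma'}\frac{|\delta x|}{|\Gamma-\Gamma'|}.
\]
The chord arc condition is $|x|_*>0$. The norm of $C^{n,\beta}(J)$ is
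$\sum_{k\le n}\|x^{(k)}\|_\infty+|x^{(n)}|_\beta$. For $\beta=0$ the last term is omitted,
so that $C^{n,0}=C^n$, and we write $\Lip=C^{0,1}$. In this section $\alpha>0$ is fixed,
and constants may depend on $\alpha$ and on the length of $J$.

\begin{theorem}\label{thm:reg}
Let $V$ be one of the following spaces:
\begin{enumerate}
\item[(i)] $\Lip(J)$;
\item[(ii)] $C^{1,\beta}(J)$, with $0\le\beta<1$;
\item[(iii)] $C^{n,\beta}(S^1)$, with $n\ge1$ and $0\le\beta\le1$, or $C^\infty(S^1)$.
\end{enumerate}
For every $x_0\in V$ with $|x_0|_*>0$ and every $T>0$, problem \eqref{eq:br} has exactly
one solution $x\in C^1([-T,T];V\cap\{|x|_*>0\})$.
\end{theorem}

In \cite{BLT10} the interval is open. This can matter only for $C^1$, if $x_0'$ is merely
required to be bounded and continuous on $(\Gamma_0,\Gamma_1)$. The proof of (ii) below
covers that reading as well.

Throughout the proof, $X$ is $\Lip(J)$ or its closed subspace $C^1(J)$, and
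\[
\Ca=\{x\in X:|x|_*>0\}.
\]
This set is open, since $|x+y|_*\ge|x|_*-|y|_1$. In Step 1 we show that $F$ is a smooth
vector field on $\Ca$. In Step 2 we show that its flow is global and deduce (i) and
(ii). In Step 3 we deduce (iii) by symmetry.

\subsection{Step 1. Local well-posedness and smooth dependence.}

We begin with the velocity of a fixed curve. Put $\ell_\beta(r)=r^{-\beta}\ell(r)$.

\begin{lemma}\label{lem:u}
If $x\in\Ca$, then $u_x\in C^1(\R^2)$ and
$\nabla u_x(a)=\int_J\nabla K^\alpha(a-x(\Gamma'))\,d\Gamma'$. Moreover, for $0<\beta<1$,
\begin{equation}\label{eq:gradu}
\|\nabla u_x\|_\infty\le C\ell(|x|_*),\qquad
|\nabla u_x(a)-\nabla u_x(b)|\le C_\beta\,\ell_\beta(|x|_*)\,|a-b|^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $x(\Gamma_a)$ be a point of the curve nearest to $a$. Then
\[
|x|_*|\Gamma'-\Gamma_a|\le|x(\Gamma')-x(\Gamma_a)|\le2|a-x(\Gamma')| .
\]
For $0\le\beta<1$ the function $\ell_\beta$ is nonincreasing, is integrable at $0$, and
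satisfies $\ell_\beta(rs)\le\ell_\beta(r)\ell_\beta(s)$. Therefore
\begin{equation}\label{eq:int}
\int_J\ell_\beta(|a-x(\Gamma')|)\,d\Gamma'
\le\ell_\beta(|x|_*)\int_J\ell_\beta\big(\tfrac12|\Gamma'-\Gamma_a|\big)\,d\Gamma'
\le C_\beta\,\ell_\beta(|x|_*).
\end{equation}
Next, for $y,z\ne0$,
\begin{equation}\label{eq:holder}
|\nabla K^\alpha(y)-\nabla K^\alpha(z)|
\le C|y-z|^\beta\big(\ell_\beta(|y|)+\ell_\beta(|z|)\big).
\end{equation}
To see this, let $|y|\le|z|$ and use \eqref{eq:kernel}. If $|y-z|\le|y|/2$, the mean
value theorem bounds the left side by $C|y-z|/|y|$. If $|y-z|>|y|/2$, we bound it by
$C\ell(|y|)$. Either way \eqref{eq:holder} follows.

By \eqref{eq:kernel}, \eqref{eq:int} and \eqref{eq:holder}, the integral
$\int_J\nabla K^\alpha(a-x(\Gamma'))\,d\Gamma'$ obeys both bounds in \eqref{eq:gradu}.
Since $K^\alpha\in W^{1,1}_{loc}$, Fubini's theorem shows that it is the distributional
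gradient of the continuous function $u_x$. Being continuous, it is the classical
gradient.
\end{proof}

\begin{proposition}\label{prop:smooth}
The map $F:\Ca\to X$ is of class $C^\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:u}, $F(x)=u_x\circ x$ belongs to $X$, and almost everywhere
\begin{equation}\label{eq:A}
F(x)'=A(x)\,x',\qquad A(x)=(\nabla u_x)\circ x .
\end{equation}
The map $y\mapsto(y,y')$ identifies $X$ with a closed subspace of
$L^\infty\times L^\infty$, and multiplication is a bounded bilinear map on $L^\infty$. It
is thus enough to show that $F$ and $A$ are smooth as maps from $\Ca$ to $L^\infty(J)$.

Both have the form $B_0(x)=\int_J\Theta(\delta x)\,d\Gamma'$, with $\Theta=K^\alpha$ or
$\Theta=\nabla K^\alpha$. For $k\ge1$ and $y_1,\dots,y_k\in X$, \eqref{eq:kernel} gives
\begin{equation}\label{eq:key}
\big|D^k\Theta(\delta x)[\delta y_1,\dots,\delta y_k]\big|
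\le C_k\prod_{i=1}^k\frac{|\delta y_i|}{|\delta x|}
\le C_k\prod_{i=1}^k\frac{|y_i|_1}{|x|_*},
\end{equation}
uniformly in $\Gamma\ne\Gamma'$. Hence
\[
B_k(x)[y_1,\dots,y_k]=\int_JD^k\Theta(\delta x)[\delta y_1,\dots,\delta y_k]\,d\Gamma'
\]
is a bounded $k$-linear map from $X^k$ to $L^\infty(J)$. If $|y|_1\le|x|_*/2$, then
$|x+sy|_*\ge|x|_*/2$ for $0\le s\le1$. Apply Taylor's formula to the integrand, and bound
the remainder by \eqref{eq:key} with $k+2$ in place of $k$. For every $k\ge0$ this gives
\[
\big\|B_k(x+y)-B_k(x)-B_{k+1}(x)[y,\cdot\,]\big\|\le C_k'\,|x|_*^{-k-2}\,|y|_1^2
\]
in the norm of $k$-linear maps. So each $B_k$ is differentiable, with derivative
$B_{k+1}$.
\end{proof}

We now use the basic theorem on ordinary differential equations
\cite[Chapter IV, \S1]{L99}. A $C^\infty$ vector field on an open subset of a Banach
space has a unique maximal integral curve $t\mapsto\Phi_t(x_0)$ through each point
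$x_0$, and the map $(t,x_0)\mapsto\Phi_t(x_0)$ is $C^\infty$ on its domain, which is
open. This gives local well-posedness in $X$. It also gives all the uniqueness claims in
Theorem~\ref{thm:reg}, since each $V$ embeds continuously in $\Lip(J)$.

\subsection{Step 2. Global existence.}

\begin{proposition}\label{prop:global}
The flow $\Phi$ of $F$ is defined on all of $\R\times\Ca$.
\end{proposition}

\begin{proof}
We treat $t\ge0$; negative times are handled in the same way. Let $x(t)=\Phi_t(x_0)$ on
its maximal interval $[0,T_{\max})$. By \eqref{eq:gradu},
\[
|\partial_t\delta x|=|u_x(x(\Gamma))-u_x(x(\Gamma'))|\le C\ell(|x|_*)\,|\delta x|.
\]
Set $\Lambda(t)=C\int_0^t\ell(|x(s)|_*)\,ds$. Then
$e^{-\Lambda}|\delta x_0|\le|\delta x|\le e^{\Lambda}|\delta x_0|$, and so
\begin{equation}\label{eq:bilip}
|x(t)|_*\ge e^{-\Lambda(t)}|x_0|_*,\qquad|x(t)|_1\le e^{\Lambda(t)}|x_0|_1 .
\end{equation}
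The first inequality gives $\Lambda'\le C(\ell(|x_0|_*)+\Lambda)$, whence
\[
\Lambda(t)\le\ell(|x_0|_*)\,(e^{Ct}-1).
\]
Suppose $T_{\max}<\infty$. Then $\|F(x)\|_X\le C+C\ell(|x|_*)|x|_1$ is bounded on
$[0,T_{\max})$, so $x(t)$ has a limit in $X$ as $t\uparrow T_{\max}$. By
\eqref{eq:bilip} the limit lies in $\Ca$. The solution can therefore be continued, a
contradiction.
\end{proof}

This proves (i). For (ii), let $x_0\in C^{1,\beta}$, $0\le\beta<1$, and let $x$ be the
Lipschitz solution. By \eqref{eq:A}, $w=\partial_\Gamma x$ solves in $L^\infty$ the
linear problem
\begin{equation}\label{eq:linear}
\partial_tw=A(x(t))\,w,\qquad w(0)=x_0' .
\end{equation}
Choose $\beta<\theta<1$. The coefficient $A(x(t))$ is continuous in $t$ with values in
$C^0(J)$, by the proof of Proposition~\ref{prop:smooth}. It is bounded in
$C^{0,\theta}(J)$ for $|t|\le T$, by \eqref{eq:gradu} and \eqref{eq:bilip}. The
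inequality
$|f|_\beta\le(2\|f\|_\infty)^{1-\beta/\theta}|f|_\theta^{\beta/\theta}$ shows that it is
continuous in $t$ with values in $C^{0,\beta}$. Multiplication is bounded on
$C^{0,\beta}$, so \eqref{eq:linear} has a solution in $C^1([-T,T];C^{0,\beta})$. By
uniqueness in $L^\infty$, that solution is $\partial_\Gamma x$. This proves (ii).

\subsection{Step 3. Higher regularity for closed curves.}

Take $J=S^1$ and $X=C^1(S^1)$. Let $x_0\in\Ca\cap C^{n,\beta}(S^1)$, with $n\ge1$ and
$0\le\beta\le1$, and let $x(t)=\Phi_t(x_0)$. The shifts $\tau_sy=y(\cdot+s)$ preserve
$\Ca$ and commute with $F$. By uniqueness they commute with $\Phi_t$. Differentiating
$\tau_sx(t)=\Phi_t(\tau_sx_0)$ in $\Gamma$ at $\Gamma=0$, we find
\begin{equation}\label{eq:shift}
\partial_\Gamma x(s,t)=f(t,c(s)),\qquad\text{where}\quad
f(t,y)=\big(\Phi_t(y)\big)'(0),\quad c(s)=\tau_sx_0 .
\end{equation}

The function $f:\R\times\Ca\to\R^2$ is $C^\infty$, because $\Phi$ is $C^\infty$ and
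$y\mapsto y'(0)$ is a bounded linear map on $X$. The curve $c:S^1\to X$ is of class
$C^{n-1,\beta}$. Indeed, uniform continuity of $x_0,\dots,x_0^{(n)}$ shows that $c$ is
$C^{n-1}$, with $c^{(k)}(s)=\tau_sx_0^{(k)}$, and we have
$\|c^{(n-1)}(s)-c^{(n-1)}(s')\|_X\le C\|x_0\|_{C^{n,\beta}}|s-s'|^\beta$.

By the chain rule, each derivative of $f(t,c(s))$ in $s$ of order at most $n-1$ is a
finite sum of terms
\[
D_y^jf(t,c(s))\big[c^{(k_1)}(s),\dots,c^{(k_j)}(s)\big],\qquad j\ge0,\quad k_i\le n-1 .
\]
The function $f$ and all its derivatives are locally Lipschitz, so they are bounded and
Lipschitz on the compact set $[-T,T]\times c(S^1)$. Hence $f(t,c(\cdot))$ is bounded in
$C^{n-1,\beta}(S^1)$ for $|t|\le T$. The same holds with $\partial_tf$ or $\partial_t^2f$
in place of $f$. Taylor's formula in $t$, with integral remainder, and \eqref{eq:shift}
now give
\[
\partial_\Gamma x\in C^1([-T,T];C^{n-1,\beta}(S^1)).
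\]
Thus $x\in C^1([-T,T];C^{n,\beta}(S^1))$. If $x_0\in C^\infty(S^1)$, this holds for every
$n$. The proof of Theorem~\ref{thm:reg} is complete. \qed

\medskip
We remark that the endpoint $\beta=1$, which is allowed in (iii), cannot be added to
(ii). For the segment $x_0(\Gamma)=(\Gamma,0)$ on $J=[0,1]$ one computes
$F(x_0)(\Gamma)=(0,\Psi^\alpha(\Gamma)-\Psi^\alpha(1-\Gamma))$. By \eqref{eq:expansion}
this function is not in $C^{1,1}(J)$, so the solution is not in
$C^1([-T,T];C^{1,1}(J))$.

\end{document}
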